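\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathcal X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\bF}{\mathbf F}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bj}{\mathbf j}
\newcommand{\by}{\mathbf y}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{Global Well-Posedness of the Inviscid Primitive Equations with Gent--McWilliams Diffusivity for Large Axisymmetric Data with Swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
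We study the three-dimensional hydrostatic Euler equations for a rotating, stably stratified fluid with a free surface. The only dissipation is the Gent--McWilliams thickness diffusivity, and the momentum equation has no viscosity. For this model, smooth solutions with large data were known to exist locally in time. We prove that every smooth axisymmetric datum of positive thickness, with arbitrary size and swirl, generates a unique global smooth solution on a domain containing the axis. No condition on the Richardson number is imposed. The theorem covers continuous stratifications and multilayer shallow water systems, with bounds independent of the number of layers. Without any symmetry, we show that the thickness stays bounded, so that the stratification cannot become neutral in finite time.
\end{abstract}

\section{Introduction and main results}

In isopycnal coordinates, the inviscid primitive equations with Gent--McWilliams diffusivity are
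\begin{equation}\label{gm}
\begin{cases}
h_t+\dv(h\bu)=\kappa\Delta h,\\
\bu_t+(\bU\cdot\na)\bu+f\bu^\perp+\na\psi=0,\qquad \bU=\bu-\kappa\na\log h.
\end{cases}
\end{equation}
Here $x\in\R^2$ is the horizontal variable, on which $\na$, $\dv$ and $\Delta$ act, and $a\in A$ labels the layers. The unknowns are the thickness $h(x,t,a)>0$ and the horizontal velocity $\bu(x,t,a)$, and $\bu^\perp=(-u_2,u_1)$. The constants $\kappa>0$ and $f\in\R$ are the thickness diffusivity and the Coriolis parameter. The layers interact through the Montgomery potential
\begin{equation}\label{mont}
\psi(x,t,a)=g\int_A\min\Big\{1,\frac{\vr(a')}{\vr(a)}\Big\}\big(h(x,t,a')-H(a')\big)\,dm(a'),\qquad g>0.
\end{equation}
We take $A\subset\R$ compact and $m$ a finite positive Borel measure on $A$. The density $\vr$ and the thickness at rest $H$ are positive continuous functions on $A$. The initial and far-field conditions are
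\begin{equation}\label{data}
(h,\bu)|_{t=0}=(h_0,\bu_0),\qquad (h,\bu)\to(H(a),0)\ \text{ as }|x|\to\infty.
\end{equation}
Two cases are of particular interest.

(1) \emph{Continuous stratification}: $A=[\vr_0,\vr_1]$, $\vr(a)=a$, and $m$ is Lebesgue measure. Then \eqref{gm} is the hydrostatic Euler system between a flat bottom and a free surface, with density and momentum advected by the sum of the fluid velocity and the eddy-induced velocity of \cite{GM90,GM96}. The Eulerian density $\rho$ satisfies $-\p_{x_3}\rho=1/h$; see \cite[Section 2.1]{BDu} for the change of variables.

(2) \emph{Multilayer shallow water}: $A=\{1,\dots,N\}$, and $m$ gives a weight to each layer.

Without dissipation, the hydrostatic Euler equations are ill-posed in Sobolev spaces \cite{Ren,HKN,BCE}, and smooth solutions in a channel can blow up in finite time \cite{CINT,Wong,ILT}. With viscosity and diffusivity, Cao--Titi \cite{CT} proved global regularity in three dimensions, and Cao--Li--Titi \cite{CLT} showed that horizontal viscosity and diffusivity are enough. Korn--Titi \cite{KT} treated the viscous equations with a regularized Gent--McWilliams--Redi parametrization. In two dimensions, Lin--Tan \cite{LT} recently reached fractional horizontal viscosity of any order above one. All these global results use dissipation in the momentum equation.

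The analysis of \eqref{gm}, where that dissipation is absent, was begun by Bianchini--Duch\^ene \cite{BDu}. For $f=0$ they proved local well-posedness in Sobolev spaces and justified the hydrostatic limit. Adim \cite{A} and Adim--Bianchini--Duch\^ene \cite{ABD} related the continuous and layered versions. These works leave open whether thickness diffusion can keep a large solution smooth for all time.

As observed in \cite{BDu}, the velocities $\bu$ and $\bU$ are related as in the entropy structure of Bresch--Desjardins \cite{BD}. For a single barotropic fluid, this structure gives global regular solutions in one dimension (Haspot \cite{Has}) and under spherical symmetry (Chen--Zhang--Zhu \cite{CZZ}, Huang--Meng--Zhang \cite{HMZ}, Lei \cite{Lei}). Huang--Lei--Meng \cite{HLM} recently included swirl in a disk. System \eqref{gm} differs from these models in two ways. Its pressure couples a continuum of layers moving at different speeds, and its swirl satisfies a transport equation with no diffusion.

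In this paper we answer the global regularity question for axisymmetric flows, that is, for circular eddies of arbitrary vertical structure:
\begin{equation}\label{axi}
h=h(r,t,a),\qquad \bu=w(r,t,a)e_r+v(r,t,a)e_\theta,\qquad r=|x|,\quad e_r=\frac xr,\quad e_\theta=e_r^\perp .
\end{equation}

We use the following notation. The norm of $L^p(\R^2)$ is $\|\cdot\|_p$, and $H^s=H^s(\R^2)$. We set
\[
\eta=h-H,\qquad \av{\phi}=\int_A\phi\,dm,\qquad \int\phi\,dx=\int_{\R^2}\phi\,dx,\qquad \X=\bigcap_{s\ge0}C(A;H^s).
\]
The data are always assumed to satisfy
\begin{equation}\label{hyp}
(h_0-H,\bu_0)\in\X,\qquad \inf_{\R^2\times A}h_0>0 .
\end{equation}
A \emph{smooth solution} on $[0,T]$ is a solution with $(\eta,\bu)\in C([0,T];\X)$ and $\inf h>0$. By the equations, it is $C^\infty$ in $(x,t)$. We say that a constant \emph{depends on the data} if it depends only on $\kappa,f,g,m(A)$, the positive upper and lower bounds of $\vr$ and $H$, $\inf h_0$, and $\sup_a\|(h_0-H,\bu_0)\|_{H^4}$.

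Our main result is the following.

\begin{theorem}\label{th1}
Let $(h_0,\bu_0)$ be axisymmetric and satisfy \eqref{hyp}. Then \eqref{gm}--\eqref{data} has a unique smooth solution on $[0,\infty)$, and this solution is axisymmetric. For every $T<\infty$,
\begin{equation}\label{main}
C^{-1}\le h\le C,\qquad |\bu|+|\na\bu|+|\bU|+|\na\bU|\le C\qquad\text{on }\R^2\times[0,T]\times A,
\end{equation}
where $C$ depends only on $T$ and the data. In case {\rm(1)}, if $H$ is $C^\infty$ and $(h_0-H,\bu_0)\in C^\infty(A;H^s)$ for all $s$, then the solution is $C^\infty$ in $(x,t,a)$.
\end{theorem}

The upper bound for the thickness holds for general three-dimensional flows.

\begin{theorem}\label{th2}
Assume \eqref{hyp}, with no symmetry, and let $[0,T^*)$ be the maximal interval of existence of the smooth solution. For every finite $T\le T^*$, every $k\in[2,\infty)$ and every $a\in A$,
\begin{equation}\label{main2}
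\sup_{0\le t<T}\Big(\|h\|_\infty+\int h|\bu|^k\,dx\Big)+\int_0^T\|\na h\|_k^k\,dt\le C,
\end{equation}
where $C$ depends only on $k$, $T$ and the data.
\end{theorem}

Without swirl and rotation, Theorem \ref{th1} also solves the stratified equations with viscosity along the layers and no diffusivity.

\begin{theorem}\label{th3}
Let $h_0=h_0(r,a)$ and $\bU_0=U_0(r,a)e_r$ satisfy \eqref{hyp} with $\bU_0$ in place of $\bu_0$. Then the system
\begin{equation}\label{visc}
h_t+\dv(h\bU)=0,\qquad h\big(\bU_t+(\bU\cdot\na)\bU+\na\psi\big)=\kappa\dv(h\na\bU),
\end{equation}
with $\psi$ given by \eqref{mont}, has a unique global smooth radial solution with these data.
\end{theorem}

\begin{remark}
In case {\rm(1)}, the bounds on $h$ in \eqref{main} say that $-\p_{x_3}\rho$ stays between two positive constants. Thus the stratification remains strictly stable and no two isopycnals meet. No restriction is placed on the vertical shear, and the homogeneous case $\vr\equiv\mathrm{const}$ is included. In case {\rm(2)}, the constants depend on the weights only through their sum, so they are uniform in $N$.
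\end{remark}

\begin{remark}
We do not prove global existence for data without symmetry. For such data Theorem \ref{th2} excludes the blow-up of $h$, but it does not bound $1/h$ or $\na\bu$. Also, our constants grow with $T$.
\end{remark}

We next describe the proof. The energy controls only an average over the layers, so it gives no bound on a single layer. We therefore begin with the whole water column. The total depth $\av h$ and the moment $\int\av{h|\bu|^4}dx$ satisfy a closed system of inequalities, up to a logarithm of Brezis--Gallou\"et type \cite{BG}, which we can integrate. The resulting estimate of the pressure is strong enough to treat each layer separately. This proves Theorem \ref{th2}.

A pointwise bound for $\bu$ requires one for $\na\psi$, which maximal regularity does not provide. Let $\Q=\na\Delta^{-1}\dv$, and write
\[
\kappa\na h=\Q(h\bu)-\Q(h\bU).
\]
The last term solves a heat equation, and we show that it is bounded. On axisymmetric fields, $\Q$ just takes the radial component. Hence $|\na\psi|\le C(1+\sup|\bu|)$, which closes the estimate for $\bu$. We then bound $\bU$, and the difference of the two velocities controls $\na\log h$. An $L^2$ bound for $h-H$ converts this into a lower bound for $h$. Estimating a pair of velocities to control the density gradient is the method of \cite{Has,CZZ,HMZ,Lei}, and the far-field state is used for a similar purpose in \cite{Lei}.

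It remains to exclude a singularity of the undamped swirl on the axis. The angular velocity $v/r$ can be amplified only by inward transport. The centrifugal force points outward, and a barrier shows that the radial component $U$ of $\bU$ satisfies $U\ge-Cr$, whatever the size of $v/r$. This sign was used for viscous swirl in \cite{HLM}. Here it makes the estimate for $|\bu|/r$ linear.

Section 2 contains linear estimates and the local theory. Section 3 bounds the thickness from above without symmetry. Section 4 proves \eqref{main} for axisymmetric solutions, and Section 5 treats higher derivatives. The theorems are deduced in Section 6.

\section{Preliminaries}

Replacing $(t,\bu,f,g)$ by $(\kappa t,\bu/\kappa,f/\kappa,g/\kappa^2)$, we assume from now on that $\kappa=1$.

We need the following standard facts about the heat equation in $\R^2$. For $1\le k\le\infty$ and $n=0,1,\dots$,
\begin{equation}\label{heat}
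\|\na^ne^{\tau\Delta}\phi\|_\infty\le C\tau^{-\frac n2-\frac1k}\|\phi\|_k .
\end{equation}
The operator $\Q$ is bounded on $L^k$ for $1<k<\infty$. If $\phi_t-\Delta\phi=-\dv\bj$ and $\phi(0)=\phi_0$, then
\begin{equation}\label{hs}
\|\phi(t)\|_{H^s}^2+\int_0^t\|\na\phi\|_{H^s}^2\,d\tau\le\|\phi_0\|_{H^s}^2+\int_0^t\|\bj\|_{H^s}^2\,d\tau .
\end{equation}
Maximal regularity \cite[Chapter 7]{LR} gives, for $1<p,k<\infty$,
\begin{equation}\label{mr}
\|\na\phi\|_{L^p(0,t;L^k)}\le t^{1/p}\|\na\phi_0\|_k+C(p,k)\|\bj\|_{L^p(0,t;L^k)} .
\end{equation}

The first lemma gives the Sobolev estimate for a linearized form of \eqref{gm}.

\begin{lemma}\label{tame}
Let $(\hat\eta,\hat\bu)$ and $(\eta,\bu)$ belong to $C([0,T];\X)$. Put $\hat h=H+\hat\eta$ and $h=H+\eta>0$, and define $\psi$ by \eqref{mont}. Suppose that
\begin{equation}\label{lin}
\eta_t-\Delta\eta=-\dv(\hat h\hat\bu),\qquad \bu_t+(\bV\cdot\na)\bu+f\bu^\perp+\na\psi=0,\qquad \bV=\hat\bu-\na\log h,
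\end{equation}
and that $|\hat h|$, $h$, $1/h$, $|\hat\bu|$, $|\na\bu|$ and $|\na\bV|$ are at most $K$. For an integer $s\ge1$, let $e_s(t)=\sup_a\|(\eta,\bu)\|_{H^s}^2$, and define $\hat e_s$ in the same way. Then
\begin{equation}\label{tame1}
e_s(t)\le Ce_s(0)+C\int_0^t(e_s+\hat e_s)\,d\tau,
\end{equation}
where $C$ depends only on $s$, $K$, $g$, $m(A)$ and the bounds of $H$.
\end{lemma}

\begin{proof}
The Moser product, composition and commutator inequalities \cite[Chapter 2]{Maj} give
\[
\|\hat h\hat\bu\|_{H^s}^2\le C\hat e_s,\qquad \|\na\log h\|_{H^s}\le C\|\eta\|_{H^{s+1}},
\]
and
\begin{equation}\label{tr}
\frac{d}{dt}\|\bu\|_{H^s}\le C\big(\|\na\bV\|_\infty\|\bu\|_{H^s}+\|\na\bu\|_\infty\|\bV\|_{H^s}\big)+\|\na\psi\|_{H^s}.
\end{equation}
Since $\|\na\psi\|_{H^s}\le g\av{\|\na\eta\|_{H^s}}$, it follows that
\[
\frac{d}{dt}\|\bu\|_{H^s}^2\le C\big(e_s+\hat e_s+\|\na\eta\|_{H^s}^2+\av{\|\na\eta\|_{H^s}^2}\big).
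\]
We integrate in time, use \eqref{hs} for $\eta$ in each layer, and take the supremum over $a$.
\end{proof}

The local theory in \cite{BDu} is set in different spaces, so we prove the version that we need.

\begin{lemma}\label{local}
Under \eqref{hyp}, problem \eqref{gm}--\eqref{data} has a smooth solution on $[0,T_0]$, where $T_0>0$ depends only on the data. Smooth solutions are unique, and axisymmetric data give axisymmetric solutions.
\end{lemma}

\begin{proof}
Start from $(\eta^0,\bu^0)=(h_0-H,\bu_0)$. Define $(\eta^{n+1},\bu^{n+1})$ by solving the two linear equations in \eqref{lin} successively, with $(\hat\eta,\hat\bu)=(\eta^n,\bu^n)$ and the given initial data. Let $e_s^n$ be the corresponding norms, and assume that $e_4^n\le4e_4^0+4$ on $[0,T_0]$, where $T_0\le1$.

By \eqref{hs}, in each layer,
\[
\|\eta^{n+1}(t)\|_{H^4}^2+\int_0^t\|\na\eta^{n+1}\|_{H^4}^2\,d\tau\le e_4^0+CT_0 .
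\]
In particular $\|\p_t\eta^{n+1}\|_\infty\le C$, so $h^{n+1}\ge\frac12\inf h_0$ if $T_0$ is small. The norms of $\bV$ and $\na\psi$ in $L^1(0,T_0;H^4)$ are then at most $C\sqrt{T_0}$. Thus \eqref{tr} yields
\[
\|\bu^{n+1}\|_{H^4}\le e^{C\sqrt{T_0}}\Big(\sqrt{e_4^0}+C\sqrt{T_0}\Big).
\]
For small $T_0$ this closes the induction. The hypotheses of Lemma \ref{tame} now hold uniformly in $n$. Gronwall's inequality, applied to $\max_{j\le n}e_s^j$, bounds the iterates in every $H^s$ on the same interval.

For the differences $\delta\eta^n=\eta^n-\eta^{n-1}$ and $\delta\bu^n=\bu^n-\bu^{n-1}$, set
\[
d_n=\sup_a\Big(\sup_{t\le T_0}\|(\delta\eta^n,\delta\bu^n)\|_2+\|\na\delta\eta^n\|_{L^2(0,T_0;L^2)}\Big).
\]
For $n\ge1$, \eqref{hs} with $s=0$ bounds the terms of $d_{n+1}$ involving $\eta$ by $C\sqrt{T_0}\,d_n$. The $L^2$ estimate for the transport equation gives
\[
\|\delta\bu^{n+1}(t)\|_2\le C\int_0^{T_0}\big(\|\delta\bu^n\|_2+\|\delta\eta^{n+1}\|_{H^1}+\av{\|\na\delta\eta^{n+1}\|_2}\big)\,d\tau\le C\sqrt{T_0}\,d_n .
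\]
So $d_{n+1}\le d_n/2$ for small $T_0$. By interpolation, the iterates converge in $C([0,T_0];\X)$ to a solution. The same difference estimate proves uniqueness. The equations commute with rotations of $\R^2$, so uniqueness implies the last assertion.
\end{proof}

The next estimate will be applied both to the total depth and to individual layers.

\begin{lemma}\label{sup}
Let $\phi\ge0$ be a bounded smooth solution of $\phi_t-\Delta\phi=-\dv\bj$ on $\R^2\times[0,T]$, with $|\bj|\le\phi^{3/4}b$. Put $B(t)=1+\sup_{\tau\le t}\|b(\tau)\|_4$. Then, for $t\le T$ and $0<\delta\le1$,
\[
\|\phi(t)\|_\infty\le CB(t)^4,\qquad \|e^{\delta\Delta}\phi(t)-\phi(t)\|_\infty\le C\delta^{1/4}B(t)^4,
\]
where $C$ depends only on $T$ and $\|\phi(0)\|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
Let $S=\sup_{\tau\le t}\|\phi(\tau)\|_\infty$. Duhamel's formula and \eqref{heat} give $S\le C+CS^{3/4}B(t)$. Hence $S\le CB(t)^4$, and $\|\bj\|_4\le CB(t)^4$ on $[0,t]$. By \eqref{heat} again,
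\[
\|(e^{\delta\Delta}-1)e^{\tau\Delta}\dv\bj\|_\infty\le C\tau^{-3/4}\min\{1,\delta/\tau\}\|\bj\|_4 .
\]
The integral of $\tau^{-3/4}\min\{1,\delta/\tau\}$ over $(0,\infty)$ is $C\delta^{1/4}$. The initial value contributes at most $C\delta^{1/2}\|\na\phi(0)\|_\infty$. This proves the second inequality.
\end{proof}

Finally, we record a barrier estimate near the axis. Write
\[
L\phi=\phi_{rr}+\frac{\phi_r}{r}-\frac{\phi}{r^2}.
\]

\begin{lemma}\label{bar}
Let $B\ge1$ and $K>0$. Let $\phi$ be continuous on $[0,\infty)\times[0,T]$ and smooth for $r>0$. Suppose that $\phi(0,t)=0$, $\phi\le K$, $\phi(r,0)\le Kr$, and
\[
\phi_t\le L\phi+\beta\phi_r+K,\qquad |\beta|\le B .
\]
Then $\phi\le2BKr$.
\end{lemma}

\begin{proof}
For $r\ge1/B$ the claim follows from $\phi\le K$. On $[0,1/B]$, let $\Phi=2BK(r-Br^2/2)$. Then $0\le\Phi_r\le2BK$ and $L\Phi=-3B^2K$, so $L\Phi+\beta\Phi_r+K\le0$. Moreover, $\Phi\ge Kr$ and $\Phi(1/B)=K$. A positive maximum of $\phi-\Phi$ would therefore be attained at a point with $0<r<1/B$ and $t>0$. At that point we would have
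\[
0\le(\phi-\Phi)_t\le-\frac{\phi-\Phi}{r^2}<0,
\]
which is impossible.
\end{proof}

\section{Upper Bound of the Thickness}

Let $(h,\bu)$ be a smooth solution on $[0,T]$. No symmetry is assumed in this section. Here and in Section 4, $C$ depends only on the data, on an upper bound for $T$, and on $k$ when an exponent $k$ appears. All estimates are uniform in $a$.

The first equation of \eqref{gm} reads $h_t+\dv(h\bU)=0$. Together with $\bu\cdot\bu^\perp=0$, this gives
\begin{equation}\label{mom}
\frac{d}{dt}\int h|\bu|^k\,dx=-k\int h|\bu|^{k-2}\bu\cdot\na\psi\,dx,\qquad k\ge2 .
\end{equation}
Let $\vr_-$ and $\vr_+$ be the minimum and maximum of $\vr$. For $\lambda\ge0$ we introduce the displacement of an isopycnal,
\[
Z_\lambda=\int_{\{\vr>\lambda\}}\eta\,dm .
\]
Thus $Z_\lambda=Z_0=\av h-\av H$ for $\lambda<\vr_-$, and $Z_\lambda=0$ for $\lambda\ge\vr_+$. By Fubini's theorem,
\begin{equation}\label{Z}
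\vr(a)\psi(a)=g\int_0^{\vr(a)}Z_\lambda\,d\lambda,\qquad \p_tZ_\lambda-\Delta Z_\lambda=-\dv\int_{\{\vr>\lambda\}}h\bu\,dm .
\end{equation}

We start from the energy identity.

\begin{lemma}\label{en}
We have
\begin{equation}\label{en1}
\sup_{0\le t\le T}\|Z_0\|_2^2+\int_0^T\|\na Z_0\|_2^2\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{Z} shows that
\[
\frac g2\frac{d}{dt}\int_0^{\vr_+}\|Z_\lambda\|_2^2\,d\lambda=\int\av{\vr\psi h_t}\,dx
=\int\av{\vr h\bu\cdot\na\psi}\,dx-g\int_0^{\vr_+}\|\na Z_\lambda\|_2^2\,d\lambda .
\]
Combining this with \eqref{mom} for $k=2$, we obtain
\[
\frac12\frac{d}{dt}\Big(\int\av{\vr h|\bu|^2}\,dx+g\int_0^{\vr_+}\|Z_\lambda\|_2^2\,d\lambda\Big)+g\int_0^{\vr_+}\|\na Z_\lambda\|_2^2\,d\lambda=0 .
\]
Integrating in time and keeping only $\lambda<\vr_-$ proves \eqref{en1}.
\end{proof}

By \eqref{Z}, the pressure gradients of all layers have a common majorant:
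\begin{equation}\label{G}
|\na\psi(x,t,a)|\le G(x,t):=\frac{g}{\vr_-}\int_0^{\vr_+}|\na Z_\lambda(x,t)|\,d\lambda .
\end{equation}
We estimate it by considering the whole column.

\begin{lemma}\label{col}
We have
\begin{equation}\label{col1}
\int_0^T\|G\|_4^{4/3}\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
R(t)=1+\|\av h\|_\infty,\qquad X(t)=\Big(1+\int\av{h|\bu|^4}\,dx\Big)^{1/4},\qquad Y(t)=e+\int_0^tRX^{4/3}\,d\tau .
\]
H\"older's inequality in $a$ gives
\begin{equation}\label{flux}
\av{h|\bu|}\le\av h^{3/4}\av{h|\bu|^4}^{1/4},\qquad\text{so that}\qquad \|\av{h|\bu|}\|_4\le R^{3/4}X .
\end{equation}
Apply \eqref{mr} with $(p,k)=(4/3,4)$ to each $Z_\lambda$, and use Minkowski's inequality in $\lambda$. By \eqref{flux},
\begin{equation}\label{col2}
\int_0^t\|G\|_4^{4/3}\,d\tau\le C+C\int_0^tRX^{4/3}\,d\tau\le CY(t).
\end{equation}
Next, \eqref{mom} and \eqref{G} imply
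\[
(X^4)'\le4\int\av{h|\bu|^4}^{3/4}\av h^{1/4}G\,dx\le4X^3R^{1/4}\|G\|_4 .
\]
By Young's inequality,
\[
(X^{4/3})'\le\tfrac43X^{1/3}R^{1/4}\|G\|_4\le RX^{4/3}+\|G\|_4^{4/3}.
\]
Together with \eqref{col2}, this yields
\begin{equation}\label{col3}
X^{4/3}\le CY,\qquad Y'\le CRY .
\end{equation}

It remains to bound $R$ by the logarithm of $Y$. In view of \eqref{flux}, Lemma \ref{sup} applies to $\phi=\av h$ with $b=\av{h|\bu|^4}^{1/4}$. Since $Y$ is nondecreasing, \eqref{col3} gives $B^4\le CY^3$. Hence
\[
\|Z_0-e^{\delta\Delta}Z_0\|_\infty\le C\delta^{1/4}Y^3 .
\]
On the other hand, by \eqref{heat},
\[
\|e^{\delta\Delta}Z_0\|_\infty\le\|e^{\Delta}Z_0\|_\infty+\int_\delta^1\|\dv e^{\tau\Delta}\na Z_0\|_\infty\,d\tau\le C\|Z_0\|_2+C\|\na Z_0\|_2\log\frac1\delta .
\]
Taking $\delta=Y^{-12}$ and using \eqref{en1}, we find
\[
R\le C(1+\|\na Z_0\|_2)\log Y .
\]
Thus $(\log\log Y)'\le C(1+\|\na Z_0\|_2)$ by \eqref{col3}. The right-hand side is integrable by \eqref{en1}. Therefore $Y\le C$, and \eqref{col1} follows from \eqref{col2}.
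\end{proof}

We can now treat one layer at a time.

\begin{lemma}\label{lay}
For every $k\in[2,\infty)$,
\begin{equation}\label{lay1}
\sup_{0\le t\le T}\Big(\|h\|_\infty+\|\eta\|_2+\int h|\bu|^k\,dx\Big)+\int_0^T\!\!\int\Big(|\na h|^k+\frac{|\na h|^2}{h}\Big)dx\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Fix $a$, and let $X_a=(1+\int h|\bu|^4dx)^{1/4}$. Lemma \ref{sup}, with $\phi=h$ and $b=h^{1/4}|\bu|$, gives
\[
\|h(t)\|_\infty\le C\sup_{\tau\le t}X_a(\tau)^4 .
\]
By \eqref{mom} and \eqref{G},
\[
X_a'\le\|h\|_\infty^{1/4}\|G\|_4\le C\|G\|_4\sup_{\tau\le t}X_a(\tau).
\]
Gronwall's inequality and \eqref{col1} bound $X_a$, and hence $h\le C$.

Now let $M_k(t)=\sup_a\int h|\bu|^kdx$. Since $\|h\bu\|_k^k\le CM_k$, estimate \eqref{mr} with $p=k$ yields
\begin{equation}\label{lay2}
\int_0^t\|\na h\|_k^k\,d\tau\le C+C\int_0^tM_k\,d\tau .
\end{equation}
As $|\na\psi|\le g\av{|\na h|}$, it follows from \eqref{mom} and Young's inequality that
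\[
\frac{d}{dt}\int h|\bu|^k\,dx\le CM_k+C\av{\|\na h\|_k^k}.
\]
Integrating and using \eqref{lay2}, we get $M_k(t)\le C+C\int_0^tM_k\,d\tau$. This bounds $M_k$ and the left-hand side of \eqref{lay2}. The bound for $\|\eta\|_2$ is then \eqref{hs} with $s=0$. Finally,
\[
\frac{d}{dt}\int\Big(h\log\frac hH-h+H\Big)dx=\int\Big(\bu\cdot\na h-\frac{|\na h|^2}{h}\Big)dx\le\frac12M_2-\frac12\int\frac{|\na h|^2}{h}\,dx .
\]
The integrand on the left is nonnegative, and its initial integral is at most $C\|h_0-H\|_2^2$. This gives the remaining term in \eqref{lay1}.
\end{proof}

The gradient part of the mass flux satisfies a pointwise bound.

\begin{lemma}\label{fl}
The field $\bF=\Q(h\bU)$ satisfies $\sup_{0\le t\le T}\|\bF\|_\infty\le C$.
\end{lemma}

\begin{proof}
We have $\bF=\Q(h\bu)-\na h$ and $\na h_t=-\na\dv\bF=-\Delta\bF$. Therefore
\begin{equation}\label{fl1}
\bF_t-\Delta\bF=\Q(h\bu)_t=-\Q\sum_{j=1}^2\p_j(hU_j\bu)-\Q(fh\bu^\perp+h\na\psi),
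\end{equation}
where $U_1,U_2$ are the Cartesian components of $\bU$. Note that $h|\bU||\bu|\le h|\bu|^2+|\na h||\bu|$. By \eqref{lay1}, the functions $h|\bu|^2$, $h\bu$ and $h\na\psi$ are bounded in $L^6(\R^2\times(0,T))$. The same is true of $|\na h||\bu|$, by \eqref{lay1}, H\"older's inequality and the identity
\[
|\na h|^6|\bu|^6=\Big(\frac{|\na h|^2}{h}\Big)^{1/3}\big(h|\bu|^{18}\big)^{1/3}\big(|\na h|^{16}\big)^{1/3}.
\]
Also $\|\bF(0)\|_\infty\le C\|h_0\bU(0)\|_{H^2}\le C$. Applying \eqref{heat} with $k=6$ to Duhamel's formula for \eqref{fl1}, we obtain
\[
\|\bF(t)\|_\infty\le C+C\Big(\int_0^t\big(\tau^{-2/3}+\tau^{-1/6}\big)^{6/5}d\tau\Big)^{5/6}\le C.\qedhere
\]
\end{proof}

\section{Lower Bound of the Thickness and Lipschitz Estimates}

In this section the solution has the form \eqref{axi}. Set
\[
\sigma=\frac{h_r}{h},\qquad U=w-\sigma,\qquad \zeta=w+iv,\qquad D=\p_t+U\p_r .
\]
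Then $\bU=Ue_r+ve_\theta$ and $|\zeta|=|\bu|$. The functions $w$, $v$ and $U$ vanish at $r=0$ and tend to zero as $r\to\infty$, uniformly on $[0,T]\times A$. Since
\[
(\bU\cdot\na)\bu=\Big(Uw_r-\frac{v^2}{r}\Big)e_r+\Big(Uv_r+\frac{vw}{r}\Big)e_\theta,
\]
the momentum equation becomes
\begin{equation}\label{zeta}
D\zeta+i\Big(f+\frac vr\Big)\zeta=-\psi_r .
\end{equation}
The mass equation is $D\log h=-U_r-U/r$. Differentiating it in $r$ gives $D\sigma=-LU-\sigma U_r$. Subtracting this from the real part of \eqref{zeta}, we arrive at
\begin{equation}\label{U}
U_t=LU+(\sigma-U)U_r+\frac{v^2}{r}+fv-\psi_r .
\end{equation}
We integrate along the characteristics $\dot r=U(r,t,a)$. They do not reach the axis, because $\bU$ is smooth and vanishes there.

\begin{lemma}\label{low}
On $\R^2\times[0,T]\times A$,
\begin{equation}\label{low1}
|\zeta|+|U|+|\sigma|+|\psi_r|+h^{-1}\le C .
\end{equation}
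\end{lemma}

\begin{proof}
The field $hUe_r$ is curl-free and $hve_\theta$ is divergence-free. Hence $\bF=hUe_r$, and Lemma \ref{fl} shows that $|hU|\le C$. Since $h_r=hw-hU$ and $h\le C$, we get
\[
|\psi_r|\le g\av{|h_r|}\le C\Big(1+\sup_{r,a}|\zeta|\Big).
\]
By \eqref{zeta}, $D|\zeta|\le|\psi_r|$. Gronwall's inequality therefore bounds $\zeta$, and then $\psi_r$.

Choose $K\le C$ with $|v|\le K$ and $|fv-\psi_r|\le K$. Wherever $U\ge1$,
\[
\frac{v^2}{r}-\frac{U}{r^2}\le\frac{K^4}{4}.
\]
By \eqref{U}, $U_t\le K+K^4/4$ at any spatial maximum of $U$ with $U\ge1$. Likewise, $U_t\ge-K$ at any negative spatial minimum. No bound on the drift is needed here, since $U_r=0$ at these points. The maximum principle gives $|U|\le C$, and so $|\sigma|=|w-U|\le C$.

Finally, since $\|\eta\|_2\le C$, there is a radius $\ell\le C$ such that every disk of radius $\ell$ contains a point where $h\ge H/2$. As $|\na\log h|\le C$, we conclude that $h\ge\frac12He^{-C\ell}$ everywhere.
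\end{proof}

The next lemma controls the angular velocity up to the axis.

\begin{lemma}\label{axis}
We have $|\zeta|+|U|\le Cr$.
\end{lemma}

\begin{proof}
Let $\Lambda(t)$ be the supremum of $|\zeta|/r$ over $r>0$, $a\in A$ and times in $[0,t]$. It is finite because the solution is smooth, and $|\zeta|+|U|\le Cr$ at $t=0$. By \eqref{low1}, the drift $\beta=\sigma-U$ in \eqref{U} is bounded.

Since $v^2/r\ge0$, the function $\phi=-U$ satisfies $\phi_t\le L\phi+\beta\phi_r+C$. Lemma \ref{bar} gives
\begin{equation}\label{ax1}
U\ge-Cr .
\end{equation}
For $\phi=U$, we use instead $v^2/r\le C\Lambda(t)$ on $[0,t]$, which holds because $v$ is bounded. Lemma \ref{bar} then gives
\begin{equation}\label{ax2}
U\le C(1+\Lambda(t))\,r\qquad\text{on }[0,t].
\end{equation}
Consequently,
\[
\frac{|\psi_r|}{r}\le g\Big\langle h\,\frac{|w-U|}{r}\Big\rangle\le C(1+\Lambda).
\]
It follows from \eqref{zeta} and the one-sided bound \eqref{ax1} that
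\[
D\frac{|\zeta|}{r}\le-\frac Ur\,\frac{|\zeta|}{r}+\frac{|\psi_r|}{r}\le C(1+\Lambda).
\]
Thus $\Lambda(t)\le C+C\int_0^t\Lambda\,d\tau$, so $\Lambda\le C$. The bound for $U$ follows from \eqref{ax1} and \eqref{ax2}.
\end{proof}

\begin{lemma}\label{lip}
We have $|\na\bu|+|\na\bU|\le C$.
\end{lemma}

\begin{proof}
The field $\bW=Ue_r=\bF/h$ is smooth on $\R^2$, and $\Delta\bW=(LU)e_r$. By \eqref{U}, \eqref{low1} and Lemma \ref{axis},
\[
|\bW_t-\Delta\bW|\le C(1+|\na\bW|).
\]
Hence, by \eqref{heat},
\[
\|\na\bW(t)\|_\infty\le C+C\int_0^t(t-\tau)^{-1/2}\big(1+\|\na\bW(\tau)\|_\infty\big)\,d\tau .
\]
The singular Gronwall inequality yields $|U_r|\le C$.

Differentiating \eqref{zeta} in $r$, we obtain
\[
D\zeta_r+i\Big(f+\frac vr\Big)\zeta_r=-U_r\zeta_r-i\Big(v_r-\frac vr\Big)\frac{\zeta}{r}-\psi_{rr}.
\]
Since $h_{rr}=h(\sigma^2+w_r-U_r)$, we have
\[
|\psi_{rr}|\le g\av{|h_{rr}|}\le C\Big(1+\sup_{r,a}|\zeta_r|\Big).
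\]
With Lemma \ref{axis}, this gives $D|\zeta_r|\le C(1+\sup_{r,a}|\zeta_r|)$. Gronwall's inequality bounds $\zeta_r$. The lemma now follows from
\[
|\na\bu|^2=|\zeta_r|^2+\frac{|\zeta|^2}{r^2},\qquad |\na\bU|^2=U_r^2+v_r^2+\frac{U^2+v^2}{r^2}.\qedhere
\]
\end{proof}

\section{Higher Order Estimates}

We first bound the horizontal derivatives.

\begin{lemma}\label{high}
Let $(h,\bu)$ be an axisymmetric smooth solution on $[0,T]$. For each integer $s\ge1$,
\[
\sup_{0\le t\le T}\,\sup_a\|(\eta,\bu)\|_{H^s}\le C\sup_a\|(h_0-H,\bu_0)\|_{H^s},
\]
where $C$ depends only on $s$, the data and an upper bound for $T$.
\end{lemma}

\begin{proof}
Take $(\hat\eta,\hat\bu)=(\eta,\bu)$ in Lemma \ref{tame}, so that $\bV=\bU$. Its hypotheses hold by Lemmas \ref{lay}, \ref{low} and \ref{lip}. Apply Gronwall's inequality to \eqref{tame1}.
\end{proof}

Regularity in the vertical variable follows from a linear argument.

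\begin{lemma}\label{vert}
In case {\rm(1)}, let $(h,\bu)$ be a smooth solution on $[0,T]$. Suppose that $H\in C^\infty(A)$ and $(h_0-H,\bu_0)\in C^\infty(A;H^s)$ for all $s$. Then $(\eta,\bu)\in C^\infty(A;C([0,T];H^s))$ for all $s$.
\end{lemma}

\begin{proof}
In this proof, regularity in $a$ is understood with values in $C([0,T];H^s)$ for every $s$. By \eqref{mont},
\[
\p_a\psi=-\frac{g}{a^2}\int_{\vr_0}^aa'\eta(a')\,da'.
\]
Thus $\psi$ is $C^{n+1}$ in $a$ whenever $\eta$ is $C^n$.

Consider the linear system
\begin{equation}\label{L}
\begin{cases}
\xi_t-\Delta\xi+\dv(h\by+\xi\tilde\bu)=S_1,\\
\by_t+(\bU\cdot\na)\by+\big((\by-\na(b\xi))\cdot\na\big)\tilde\bu+f\by^\perp=\mathbf S_2,
\end{cases}
\end{equation}
whose coefficients $h,b,\bU,\tilde\bu$ are bounded with all their $x$-derivatives. In the $H^s$ energy estimate, the terms containing $s+1$ derivatives of $\xi$ are absorbed by the diffusion. Hence
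\[
\sup_{t\le T}\|(\xi,\by)\|_{H^s}\le C\|(\xi,\by)(0)\|_{H^s}+C\sup_{t\le T}\|(S_1,\mathbf S_2)\|_{H^s}.
\]
We apply this to differences and to difference quotients. It shows that the solution of \eqref{L} is continuous, or $C^1$, in a parameter whenever the coefficients, sources and initial values are.

Let a tilde denote evaluation at a second label $\tilde a$. Then $\xi=\eta-\tilde\eta$ and $\by=\bu-\tilde\bu$ solve \eqref{L} with
\[
b=\int_0^1\frac{d\tau}{\tilde h+\tau(h-\tilde h)},\qquad S_1=-(H-\tilde H)\dv\tilde\bu,\qquad
\mathbf S_2=(H-\tilde H)(\na b\cdot\na)\tilde\bu-\na(\psi-\tilde\psi).
\]
Dividing by $a-\tilde a$ and letting $\tilde a\to a$, we see that $(\eta,\bu)$ is $C^1$ in $a$.

Suppose now that $(\eta,\bu)$ is $C^n$, with $n\ge1$. Then $\p_a^n(\eta,\bu)$ solves \eqref{L} with $\tilde\bu=\bu$ and $b=1/h$. The sources involve only derivatives of $H$, the term $\p_a^n\na\psi$, and $a$-derivatives of $(\eta,\bu)$ of order less than $n$. All of these are $C^1$ in $a$, so $(\eta,\bu)$ is $C^{n+1}$.
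\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}

\noindent\textbf{Proof of Theorem \ref{th1}.}
Lemma \ref{local} provides a unique smooth solution on a maximal interval $[0,T^*)$, and it is axisymmetric. Suppose that $T^*<\infty$. By Lemmas \ref{low} and \ref{high}, both $1/h$ and $\sup_a\|(\eta,\bu)\|_{H^4}$ are bounded on $[0,T^*)$. The existence time in Lemma \ref{local}, with the solution at a time $t<T^*$ as datum, is therefore bounded below independently of $t$. Taking $t$ close to $T^*$ extends the solution past $T^*$, a contradiction.

Estimate \eqref{main} is contained in Lemmas \ref{lay}, \ref{low} and \ref{lip}. Smoothness in $a$ is Lemma \ref{vert}, and the equations then give smoothness in all variables. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}.}
Apply Lemma \ref{lay} on $[0,T']$ for $T'<T$. Its constant depends on $T'$ only through the upper bound $T$. Letting $T'\to T$ gives \eqref{main2}. \qed

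\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.}
Solve \eqref{gm} with $f=0$ and $\bu_0=\bU_0+\na\log h_0$, using Theorem \ref{th1}. The imaginary part of \eqref{zeta} is $Dv+vw/r=0$, so $v\equiv0$. For $\bU=Ue_r$ we have
\[
\dv(h\na\bU)=h(LU+\sigma U_r)e_r .
\]
Thus \eqref{U} is the momentum equation in \eqref{visc}, and $(h,\bU)$ is a global smooth radial solution.

Conversely, let $(h,\bU)$ be a smooth radial solution of \eqref{visc}. The identity $D\sigma=-LU-\sigma U_r$ shows that $(h,\bU+\na\log h)$ solves \eqref{gm} with $f=0$. Uniqueness follows from Lemma \ref{local}. \qed

\end{document}
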